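\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\new}{\text{-new}}

\begin{document}

\title{Level lowering modulo prime powers for arbitrary residual representations}
\author{Claude}
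\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ribet's level lowering theorem at primes $p\neq\ell$ modulo every power of $\ell$, in all weights $k\geq 2$. If the residual representation is absolutely irreducible, no precision is lost. This includes $\ell=2$, dihedral images and levels divisible by any power of $\ell$. If it is reducible, some loss is unavoidable and we bound it explicitly. Both results come from a description of the torsion points of a modular Jacobian that are unramified at a prime of the level.
\end{abstract}

\section{Introduction}

Let $f$ be a newform of level $N$, let $\ell$ be a prime, and let $\rho_f$ be the Galois representation attached to $f$ at a prime $\lambda\mid\ell$. Suppose that $p\neq\ell$ divides $N$ exactly once and that the character of $f$ is unramified at $p$. If $\ell$ is odd and $\rho_f\bmod\lambda$ is irreducible and unramified at $p$, then Ribet's theorem and its extensions (\cite{R90}, \cite{R94}) give an eigenform of level $N/p$ congruent to $f$ modulo $\lambda$. The problem of finding the analogue modulo $\lambda^m$ appears in the list \cite{St} and is surveyed by Tsaknias and Wiese \cite{TW}. For $m>1$ the form of lower level need not lift to an eigenform in characteristic zero. One asks instead for an \emph{eigenform modulo $\lambda^m$}, also called a weak eigenform, which is a ring homomorphism from the full Hecke algebra to the ring of coefficients modulo $\lambda^m$.

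Several cases are known. Dummigan \cite{Du} treats primes $p\not\equiv1\pmod\ell$. Dieulefait and Taix\'es \cite{DT} and Dahmen and Yazdani \cite{DY} use $R=\TT$ theorems in weight two. They need, among other things, that $\ell$ is odd, that $\ell^2\nmid N$, and that the residual representation stays absolutely irreducible over the quadratic subfield of $\QQ(\mu_\ell)$. Camporino and Pacetti \cite{CP} allow every $p$, provided that $\ell\geq5$, the weight is less than $\ell$, the residual image contains $\mathrm{SL}_2$ and $\ell$ is unramified in the coefficient field. Recently Dotto and Thorne \cite{DoTh} gave a level lowering argument modulo prime powers, based on Mazur's principle, inside a proof of automorphy lifting. It applies to reducible residual representations, but excludes twists of the sum of the trivial and cyclotomic characters.

We remove the restrictions on $\ell$, on $p\bmod\ell$, on the weight and on the residual image. Let $\cO$ be the ring of integers of a finite extension of $\QQ_\ell$ containing the coefficients of $f$. Let $\lambda$ be a uniformizer and $v$ the valuation with $v(\lambda)=1$. Write $r(f)$ for the largest $j\geq0$ such that $\rho_f$ is upper triangular modulo $\lambda^j$ in some basis of some stable lattice. This number is finite, and it is $0$ when $\rho_f\bmod\lambda$ is irreducible.

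\begin{theorem}\label{ThmMain}
Let $D$ be a product of $s\geq 1$ distinct primes not dividing $\ell M$. Assume that either $k=2$ and $\Gamma=\Gamma_0(M)$, or $k\geq2$ and $\Gamma=\Gamma_1(M)$ with $\max(M,\ell)\geq5$. Let $f$ be a newform of weight $k$ and level $DM$ on $\Gamma\cap\Gamma_0(D)$. Suppose that, for some stable lattice, $\rho_f\bmod\lambda^m$ is unramified at every $p\mid D$. Put
$$m'=\begin{cases}m&\text{if }\rho_f\bmod\lambda\text{ is absolutely irreducible,}\\
\max\bigl(0,\;m-17s\,(r(f)+v(4))\bigr)&\text{otherwise.}\end{cases}$$
Then there is an eigenform $\theta$ modulo $\lambda^{m'}$, cuspidal of weight $k$ on $\Gamma$, such that $\theta(T_n)\equiv a_n(f)$ for all $n$ prime to $D$ and $\theta(T_p)\equiv\tr\rho_f(\mathrm{Frob}_p)$ for $p\mid D$.
\end{theorem}

For elliptic curves the loss does not depend on the curve.

\begin{corollary}\label{CorElliptic}
There is an absolute constant $\kappa$ with the following property. Let $E/\QQ$ have conductor $DM$ and minimal discriminant $\Delta_E$, where $D$ is a product of $s$ primes of multiplicative reduction. Let $n$ be prime to $D$ and divide $\operatorname{ord}_p(\Delta_E)$ for all $p\mid D$. Then, at indices prime to $D$, the newform of $E$ agrees with an eigenform modulo $n/\gcd(n,\kappa^s)$ of weight $2$ on $\Gamma_0(M)$.
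\end{corollary}

We do not claim that the loss in the second case of Theorem \ref{ThmMain} is optimal. We also do not treat the removal of $\ell$ itself from the level.

The main step is a statement about Jacobians which involves no choice of eigenform. Up to an Eisenstein error, an $\ell$--power torsion point of $J_0(pM)$ which is unramified at $p$ lies in the $p$--old subvariety (Theorem \ref{ThmTorsion}). For $M=1$ the points unramified at $p$ were studied by Ribet \cite{R99}. The argument has three parts.
\begin{enumerate}
\item[$\bullet$] We add an auxiliary prime $q$ to the level and compare character groups at $p$ and $q$ on a modular curve and on a Shimura curve.
\item[$\bullet$] We let the Frobenius at $q$ approach an involution, and remove $q$ with Ihara's lemma.
\item[$\bullet$] We pass from torsion points to eigenforms of any weight.
\end{enumerate}
The auxiliary prime and the exchange of $p$ and $q$ are Ribet's \cite{R90}. His proof compares dimensions of mod $\ell$ eigenspaces. We replace that comparison by an inclusion of lattices in characteristic zero, which needs neither multiplicity one nor deformation theory. The use of the monodromy pairings is in the spirit of Ribet and Takahashi \cite{RT}. The idea of recovering a Tate module from its character group at a prime with non--scalar Frobenius occurs in Helm \cite{He}. For $\ell=2$, taking a Frobenius of order two follows Buzzard \cite{Bu}.

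Section 2 fixes notation and states the results we quote. Sections 3, 4 and 5 carry out the three parts above, and Section 6 gives examples.

\section{Notation--Basic definitions}

Let $G=\Gal(\overline\QQ/\QQ)$ and let $\chi$ be the $\ell$--adic cyclotomic character. In Sections 2--4, $\Gamma$ is either $\Gamma_0(M)$, or $\Gamma_1(M_1)\cap\Gamma_0(M)$ with $M_1\mid M$ and $M_1\geq5$. For $d$ squarefree and prime to $\ell M$, let $J(d)$ be the Jacobian of the modular curve of $\Gamma\cap\Gamma_0(d)$, and put
$$L(d)=T_\ell J(d),\qquad V(d)=L(d)\otimes\QQ_\ell.$$
We fix a basis of $\ZZ_\ell(1)$ and write $\langle\,,\rangle$ for Weil pairings.

Let $\TT(d)$ be the $\ZZ_\ell$--algebra of operators on $L(d)$ generated by the diamond operators and the $T_n$ with $n$ prime to $\ell Md$. It is reduced. After extending scalars, $V(d)$ is a direct sum of odd, absolutely irreducible, two--dimensional representations of $G$. Their traces and determinants give continuous maps $t:G\to\TT(d)$ and $\det:G\to\TT(d)^\times$, with $t(\mathrm{Frob}_n)=T_n$ and $\det(\mathrm{Frob}_n)=n\langle n\rangle$ for primes $n\nmid\ell Md$.

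\begin{definition}
For a commutator $\gamma=\varphi g\varphi^{-1}g^{-1}$ in $G$ we put $a_\gamma=2-\gamma-\gamma^{-1}\in\ZZ[G]$.
\end{definition}

This element kills every module on which $G$ acts through an abelian quotient. On $L(d)$ it acts as the self--adjoint Hecke operator $2-t(\gamma)$. Since $\varphi g-g\varphi=(\gamma-1)g\varphi$ has trace zero, Cayley--Hamilton gives
\begin{equation}\label{EqCH}
(\varphi g-g\varphi)^2=-\det(\varphi g)\,a_\gamma\qquad\text{on }V(d).
\end{equation}

For a prime $r\mid d$ the two degeneracy maps give $\delta_r:L(d)\to L(d/r)^2$ and an injection $\delta_r^*:L(d/r)^2\to L(d)$. We put $L(d)^{r\new}=\ker\delta_r$, and we call the elements of $\delta_r^*V(d/r)^2$ \emph{$r$--old}. The old and new parts are separated by their Hecke eigenvalues. The $2\times2$ matrix $\nu_r=\delta_r\delta_r^*$ has diagonal entries $r+1$, and its other entries are $T_r$ times diamond operators.

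\begin{proposition}[Ihara, Ribet]\label{PropIhara}
Every $a_\gamma$ kills the kernel of $\delta_r^*:J(d/r)^2\to J(d)$. Hence, on Tate modules, it kills the cokernel of $\delta_r$ and the torsion of the cokernel of $\delta_r^*$.
\end{proposition}

\begin{proof}
Put $N=Md/r$. By \cite[Theorem 4.1]{R84}, $J_1(N)^2$ injects into the Jacobian of $\Gamma_1(N)\cap\Gamma_0(r)$. So our kernel lies in the square of $\ker(J(d/r)\to J_1(N))$, which is the Cartier dual of a constant group. Thus $G$ acts on it through an abelian quotient. The other two groups are its $\ell$--part and the Cartier dual of its $\ell$--part.
\end{proof}

For $r\mid d$ fix a decomposition group at $r$. Choose an element $\sigma_r$ of inertia which generates the maximal pro--$\ell$ quotient, and put $N_r=\sigma_r-1$. The following facts are in \cite{DR}, \cite[Expos\'e IX]{SGA} and \cite[\S\S2--3]{R90}.

\begin{proposition}\label{PropSemistable}
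The Jacobian $J(d)$ is semistable at $r$, and:
\begin{enumerate}[(i)]
\item $N_r^2=0$. The operator $N_r$ is zero on the $r$--old part and nonzero on each $r$--new constituent.
\item A Frobenius element at $r$ acts as $rU_r$ on $N_rV(d)$ and as $U_r$ on $V(d)^{r\new}/N_rV(d)$. On the $r$--new part, $U_r^2=\langle r\rangle$ and the adjoint of $U_r$ is $U_r^{-1}$.
\item $X_r=L(d)/\ker N_r$ is the character group at $r$ tensored with $\ZZ_\ell$. Up to a unit of $\ZZ_\ell$, its monodromy pairing is $\langle x,N_ry\rangle$. If $X_r^\vee$ is the dual lattice, the $\ell$--part of the component group is
$$\Phi_r\simeq X_r^\vee/X_r\simeq\bigl(L(d)\cap N_rV(d)\bigr)/N_rL(d).$$
\item $\Phi_r$ is killed by $T_n-n-1$ for all primes $n\nmid\ell Md$.
\end{enumerate}
\end{proposition}

For $\Gamma_0(M)$, part (iv) is \cite[Theorem 3.12]{R90}. In the other case the supersingular points have no automorphisms, so $\Phi_r$ is cyclic through the degree map and (iv) is immediate. By Chebotarev's theorem, $t(g)-\chi(g)-1$ kills $\Phi_r$ for all $g\in G$. In particular \emph{every $a_\gamma$, viewed as a Hecke operator, kills $\Phi_r$}.

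Now let $d=pq$ with $p,q$ prime. Let $V\subset V(pq)$ be the part which is new at both primes. For $r=p,q$ let $Y_r$ be the set of elements of $X_r$ which lie in the image of $V$ in $X_r\otimes\QQ_\ell$. Let $\Lambda'$ be the Tate module of the Jacobian of the Shimura curve of discriminant $pq$ and level $\Gamma$. It carries Hecke operators, with the same adjoints as on $V$, and $U_q$ acts on it through the Atkin--Lehner automorphism.

\begin{proposition}[Ribet]\label{PropRibet}
The space $\Lambda'\otimes\QQ_\ell$ is isomorphic to $V$ as a module for $\TT(pq)$, $U_q$ and $G$. There are $\TT(pq)$--linear isomorphisms
$$j:\Lambda'/\ker N_q\longrightarrow Y_p,\qquad j':\Lambda'/\ker N_p\longrightarrow Y_q$$
which respect the monodromy pairings.
\end{proposition}

For $\Gamma_0(M)$ see \cite[\S4, Theorem 4.1]{R90}. For the other levels see \cite{R94} and \cite{Ra}. The isomorphisms and the statement on pairings come from the \v Cerednik--Drinfeld description of the dual graph, valid at every level prime to $pq$ \cite{BC}. At $q$, the edges of this graph are the supersingular points of level $\Gamma\cap\Gamma_0(q)$ in characteristic $p$, with the same lengths, and its vertices are two copies of those of level $\Gamma$.\footnote{A different convention for the canonical model twists the action of $G$ on $\Lambda'$ by a character with values in the diamond operators, unramified at $p$ and $q$. This affects neither $N_p$, $N_q$ nor the algebra $\cA$ used below.}

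\begin{definition}
For $r\mid d$ we put $\cN_r(d)=\ZZ_\ell[G]\,N_rL(d)$ and $K_r(d)=L(d)^{r\new}/\cN_r(d)$.
\end{definition}

Thus $L(d)/\cN_r(d)$ is the largest quotient of $L(d)$ unramified at $r$. By Proposition \ref{PropSemistable}(i), $\cN_r(d)$ is a sublattice of finite index in $L(d)^{r\new}$, so $K_r(d)$ is finite.

\section{Comparison of character groups}

In this section $p$ and $q$ are distinct primes not dividing $\ell M$. We fix a Frobenius element $\varphi$ at $q$ and any $g\in G$. We put $a=a_\gamma$ with $\gamma=\varphi g\varphi^{-1}g^{-1}$. Let $\cA$ be the algebra of operators generated by $\TT(pq)$, $U_q$ and $G$, and let
$$\pi=\varphi-qU_q.$$
Since $U_q$ commutes with $G$, we have $\varphi g-g\varphi=\pi g-g\pi$, and likewise with $\varphi-U_q$ in place of $\pi$. Hence (\ref{EqCH}) gives
\begin{equation}\label{EqIdeal}
a\in\cA\pi\cA,\qquad a\in\cA(\varphi-U_q)\cA.
\end{equation}
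Here and below, a product of sets means the additive group generated by the products.

\begin{proposition}\label{PropKey}
If $y\in L(pq)$ is $p$--new, there is $n\in\cN_p(pq)$ such that $N_q(a^5y-n)=0$.
\end{proposition}

We first set up coordinates. Let $F$ be the image of $\TT(pq)\otimes\QQ_\ell$ in $\operatorname{End}V$. It is a product of fields, it contains $u=U_q|_V$, and it has an involution $x\mapsto\bar x$ given by adjunction. Write $\Tr=\Tr_{F/\QQ_\ell}$.

Let $S$ be the sum of the rational Tate modules of the newform abelian varieties occurring in $V$, each taken once. It is free of rank two over $F$. Polarizations give a nondegenerate skew--Hermitian form $h:S\times S\to F$, linear in the first variable, with $h(\tau x,\tau y)=\chi(\tau)h(x,y)$ for $\tau\in G$. By Schur's lemma,
$$V=W\otimes_FS,\qquad\langle w\otimes x,w'\otimes x'\rangle=\Tr\bigl(b(w,w')h(x,x')\bigr),$$
where $b$ is a nondegenerate Hermitian form on an $F$--module $W$. Put $(w,w')=\Tr b(w,w')$, so that $(xw,w')=(w,\bar xw')$ for $x\in F$. A star denotes the dual lattice for $(\,,)$. In the same way $\Lambda'\otimes\QQ_\ell=W'\otimes_FS$, with a form $(\,,)'$ on $W'$.

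On both spaces $\cA$ acts through $S$. Its image in $\operatorname{End}_FS$ is stable under the $h$--adjoint, which sends $\tau\in G$ to $\tau^\dagger=\chi(\tau)\tau^{-1}$. It is also stable under the adjugate, which sends $\tau$ to $\det(\tau)\tau^{-1}$.

For $r=p,q$ we have $N_r^\dagger=-N_r$, and $N_r$ is nilpotent of rank one on each component of $S$. Therefore
$$N_rx=c_r\,h(x,e_r)\,e_r,$$
where $e_r$ generates $N_rS$, $h(e_r,e_r)=0$ and $c_r=\bar c_r\in F^\times$. Define $\xi_r(w\otimes x)=h(x,e_r)w$. This map identifies $V/\ker N_r$ with $W$, and the monodromy pairing at $r$ with $(w,c_rw')$. The same holds for $W'$.

Let $\Lambda$ be the projection of $L(pq)$ to $V$, and put
$$P=\xi_p\Lambda,\qquad Q=\xi_q\Lambda,\qquad P'=\xi_p\Lambda',\qquad Q'=\xi_q\Lambda'.$$
The space $W$ is an orthogonal summand of $X_r\otimes\QQ_\ell$, and $Y_r=X_r\cap W$. The projections of $X_p$ and $X_q$ to $W$ are $P$ and $Q$. So $X_p^\vee\cap W=c_p^{-1}P^*$ and $X_q^\vee\cap W=c_q^{-1}Q^*$. Since $aX_p^\vee\subset X_p$ and $X_q\subset X_q^\vee$, we get
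\begin{equation}\label{EqDual}
aP^*\subset c_pY_p,\qquad c_qY_q\subset Q^*.
\end{equation}

By Proposition \ref{PropSemistable}(ii), $\pi e_q=0$. Hence $\pi x=h(x,e_q)\,e$, where $e$ generates the eigenline of $\varphi$ with eigenvalue $u$. From $u\bar u=1$ we get $h(e,e)=h(\varphi e,\varphi e)=qh(e,e)$, so $h(e,e)=0$. Also $\pi^\dagger x=-h(x,e)\,e_q$. We consider three subgroups of $F$:
$$\fb=h(\cA e,e_p),\qquad\fc=h(\cA e_p,e_q),\qquad\fd=h(\cA e,e).$$

\begin{lemma}\label{LemIdeals}
The following hold.
\begin{enumerate}[(i)]
\item $aP\subset\fb Q$ and $aP'\subset\fb Q'\subset P'$.
\item $(\fd Q',Q')'\subset\ZZ_\ell$.
\item $a\bar\fb\subset\fd\fc$.
\item $\fb=\mu\bar\fb$ for some $\mu\in F^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cA\pi\Lambda=Q\otimes\cA e$. So (\ref{EqIdeal}) gives $a\Lambda\subset Q\otimes\cA e\subset\Lambda$, and similarly $a\Lambda'\subset Q'\otimes\cA e\subset\Lambda'$. Applying $\xi_p$ gives (i). The Weil pairing is integral on $Q'\otimes\cA e$, and this gives (ii).

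Since $\cA^\dagger=\cA$, we have $\bar\fb=h(\cA e_p,e)$, $\bar\fc=h(\cA e_q,e_p)$ and $\bar\fd=\fd$. Taking adjoints in (\ref{EqIdeal}) gives $a\in\cA\pi^\dagger\cA$. Hence $a\cA e\subset\cA\pi^\dagger\cA e=\fd\cA e_q$, and so $a\fb\subset\fd\bar\fc$. Its conjugate is (iii).

Let $[\,,]$ be the determinant form on $S$ in some basis. As $e_p$ and $e$ are isotropic, $h(\cdot,e_p)=\alpha[\cdot,e_p]$ and $h(\cdot,e)=\beta[\cdot,e]$ with $\alpha,\beta\in F^\times$. Stability under the adjugate gives $[\cA e_p,e]=[\cA e,e_p]$. So (iv) holds with $\mu=\alpha/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropKey}]
Extend $j$ and $j'$ to $F$--linear isomorphisms $W'\to W$, so that $jQ'=Y_p$ and $j'P'=Y_q$. Put $\varepsilon=\mu\,j'j^{-1}$. Parts (i) and (iv) of Lemma \ref{LemIdeals} give
\begin{equation}\label{EqEps}
aY_q\subset\bar\fb\,\varepsilon Y_p\subset Y_q.
\end{equation}
By the second inclusion and (\ref{EqDual}), we have $(c_q\varepsilon Y_p,\fb Q)\subset\ZZ_\ell$. As $aP\subset\fb Q$, this gives $ac_q\varepsilon Y_p\subset P^*$. Using (\ref{EqDual}) again, $a^2c_q\varepsilon Y_p\subset c_pY_p$. The first inclusion of (\ref{EqEps}) now gives
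\begin{equation}\label{EqOne}
a^3c_qY_q\subset c_p\bar\fb\,Y_p.
\end{equation}

Next we use that $j$ respects the monodromy pairings. This means that $(x,c_qy)'=(jx,c_pjy)$ for all $x,y\in W'$, up to a fixed unit of $\ZZ_\ell$. So Lemma \ref{LemIdeals}(ii) becomes $(c_q^{-1}\fd Y_p,c_pY_p)\subset\ZZ_\ell$. Since $aP^*\subset c_pY_p$, we deduce
\begin{equation}\label{EqTwo}
a\fd Y_p\subset c_qP.
\end{equation}
Combining (\ref{EqOne}), Lemma \ref{LemIdeals}(iii) and (\ref{EqTwo}), we find
$$a^5c_qY_q\subset c_p\,(a\bar\fb)(aY_p)\subset c_p\fc\,(a\fd Y_p)\subset c_pc_q\fc P.$$
Therefore $a^5Y_q\subset c_p\fc P$.

Finally, $N_p\Lambda=c_pP\otimes e_p$, so $c_p\fc P=\xi_q(\cA N_p\Lambda)$. A $p$--new element differs from its projection to $V$ by a $q$--old element, which $N_q$ kills. Hence $c_p\fc P$ is the image of $\cN_p(pq)$ in $X_q$, and the image of $y$ in $X_q$ lies in $Y_q$. The proposition follows.
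\end{proof}

\section{Unramified torsion points}

We now remove the prime $q$. We keep $\varphi$, $g$ and $a$ as in the previous section. The first lemma is a form of Mazur's principle.

\begin{lemma}\label{LemMazur}
We have $a^2L(q)^{q\new}\subset\cN_q(q)$.
\end{lemma}

\begin{proof}
By Proposition \ref{PropSemistable}(ii), $\varphi-U_q$ maps $L(q)^{q\new}$ into $L(q)\cap N_qV(q)$. Since $a$ kills $\Phi_q$, it maps the latter into $N_qL(q)$. The second relation in (\ref{EqIdeal}) holds on $L(q)$ as well, and it gives the result.
\end{proof}

\begin{proposition}\label{PropRemove}
Let $K=K_p(p)$. Then $a^{11}K^2\subset\nu_qK^2$.
\end{proposition}

\begin{proof}
Let $x\in(L(p)^{p\new})^2$. By Proposition \ref{PropIhara}, $ax=\delta_qy$ for some $y\in L(pq)$. The maps $\delta_p$ and $\delta_q$ commute, so both components of $\delta_py$ are $q$--new. By Lemma \ref{LemMazur}, $a^2\delta_py\in\cN_q(q)^2$. Proposition \ref{PropIhara} gives $a\cN_q(q)^2\subset\delta_p\cN_q(pq)$. Hence $a^3\delta_py=\delta_pw$ with $w\in\cN_q(pq)$. Since $\delta_qw=0$, the element $y'=a^3y-w$ is $p$--new and satisfies
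$$\delta_qy'=a^4x.$$

Write $a=\sum_ib_i'\pi b_i$ with $b_i,b_i'\in\cA$. By Proposition \ref{PropKey} there are $n_i\in\cN_p(pq)$ with $a^5b_iy'-n_i\in\ker N_q$. The kernel of $N_q$ on $V(pq)$ is the sum of the $q$--old part and $N_qV(pq)$. The operator $\pi$ preserves the first and kills the second. So, with $n=\sum_ib_i'\pi n_i\in\cN_p(pq)$, the element $a^6y'-n$ is $q$--old. It is also $p$--new.

By Proposition \ref{PropIhara}, $a^7y'-an=\delta_q^*x'$ with $x'\in L(p)^2$. As $\delta_q^*$ is injective and Hecke equivariant, $x'$ is $p$--new. Applying $\delta_q$ gives
$$a^{11}x=a\,\delta_qn+\nu_qx',$$
and $\delta_qn\in\cN_p(p)^2$.
\end{proof}

\begin{lemma}\label{LemInvolution}
Let $\bar\rho:G\to\mathrm{GL}_2(\overline{\mathbb F}_\ell)$ be continuous, odd and irreducible. There are $\tau,g\in G$ with $\tr\bar\rho(\tau)=0$, $\chi(\tau)\equiv-1\pmod\ell$ and $\tr\bar\rho(\tau g\tau^{-1}g^{-1})\neq2$.
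\end{lemma}

\begin{proof}
For odd $\ell$ let $\tau$ be a complex conjugation. For $\ell=2$ the image has even order, because a group of odd order has no irreducible representation of degree two over $\overline{\mathbb F}_2$. In that case choose $\tau$ with $\bar\rho(\tau)$ of order two.

In both cases $\bar\rho(\tau)$ has at most two eigenlines. Their stabilizers are proper subgroups, and a group is not a union of two proper subgroups. So some $\bar\rho(g)$ has no eigenline in common with $\bar\rho(\tau)$. For invertible $2\times2$ matrices this is equivalent to the commutator having trace different from $2$.
\end{proof}

\begin{theorem}\label{ThmTorsion}
Let $d$ be squarefree and prime to $\ell M$, and let $p\mid d$.
\begin{enumerate}[(i)]
\item If $\fm$ is a maximal ideal of $\TT(d)$ with absolutely irreducible residual representation, then $K_p(d)_\fm=0$. Consequently every $a_\gamma$ is nilpotent on $K_p(d)$.
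\item If $c$ is a complex conjugation, $g\in G$ and $\gamma=cgc^{-1}g^{-1}$, then $a_\gamma^{11}K_p(d)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\Gamma$ by $\Gamma\cap\Gamma_0(d/p)$, we may assume that $d=p$. Write $K=K_p(p)$.

(i) Take $\tau$ and $g$ from Lemma \ref{LemInvolution}. By Chebotarev's theorem there is a prime $q\nmid\ell pM$ with a Frobenius element $\varphi$ which agrees with $\tau$ on $\mu_\ell$ and in the residual representation. Then the entries of $\nu_q$ lie in $\fm$, while $a\notin\fm$. Proposition \ref{PropRemove} gives $K_\fm=\fm K_\fm$, so $K_\fm=0$. At every other maximal ideal the semisimple residual representation has abelian image, so that ideal contains all the $a_\gamma$.

(ii) Let $\ell^i$ kill the finite group $K$. The maps $t$ and $\chi$ are continuous. So we can choose $q\nmid \ell pM$ and $\varphi$ so close to $c$ that, modulo $\ell^i\TT(p)$,
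$$T_q\equiv t(c)=0,\qquad q\equiv-1,\qquad a\equiv a_\gamma.$$
Then $\nu_qK^2=0$, and Proposition \ref{PropRemove} gives $a_\gamma^{11}K=0$.
\end{proof}

We call an element of a $G$--module \emph{unramified at $D$} if it is fixed by all inertia groups at all primes dividing $D$. For $D$ a product of $s$ distinct primes not dividing $\ell M$, let $\Delta^*:J(1)^{2^s}\to J(D)$ be the composite of the maps $\delta_p^*$.

\begin{corollary}\label{CorTorsion}
Let $a=a_\gamma$, and suppose that $a^i$ kills $K_p(d)$ whenever $p\mid d\mid D$. If $x\in J(D)[\ell^\infty]$ is unramified at $D$, then
$$a^{(i+1)s}x\in\Delta^*\bigl(J(1)[\ell^\infty]^{2^s}\bigr).$$
\end{corollary}

\begin{proof}
Let $p\mid D$. The Weil pairing identifies $J(D)[\ell^\infty]$ with $\operatorname{Hom}(L(D),\mu_{\ell^\infty})$, and $x$ vanishes on $\cN_p(D)$. So $a^ix$ vanishes on $\ker\delta_p$. As $\mu_{\ell^\infty}$ is divisible, $a^ix=\delta_p^*y$ with $y\in J(D/p)[\ell^\infty]^2$.

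Let $\sigma$ lie in an inertia group at another prime of $D$. Then $(\sigma-1)y\in\ker\delta_p^*$, which the Hecke operator $a$ kills by Proposition \ref{PropIhara}. Hence $ay$ is unramified at $D/p$, and we conclude by induction on $s$.
\end{proof}

\section{Lowering the level}

We return to the notation of Theorem \ref{ThmMain}. Let $B$ be the fraction field of $\cO$. For $a=a_\gamma$ write $a(f)=2-\tr\rho_f(\gamma)$. If $\rho_f$ is triangular modulo $\lambda^j$, then $\lambda^j\mid a(f)$ for all $\gamma$. Some $a(f)$ is nonzero, by the argument of Lemma \ref{LemInvolution}. So $r(f)$ is finite.

\begin{lemma}\label{LemLoss}
Let $c$ be a complex conjugation. There is $g\in G$ such that $\gamma=cgc^{-1}g^{-1}$ satisfies $v(a_\gamma(f))\leq r(f)+v(4)$.
\end{lemma}

\begin{proof}
Choose a basis over $B$ in which $\rho_f(c)=\operatorname{diag}(1,-1)$, and write $\rho_f(g)=(g_{ij})$. Then
$$a_\gamma(f)=-4g_{12}g_{21}/\det\rho_f(g),$$
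and the determinant is a unit. We are done if $v(g_{12}g_{21})\leq0$ for some $g$, so assume the contrary. Then $g_{11}g_{22}$ is a unit and $g_{11}+g_{22}$ is integral, so $g_{11}$ and $g_{22}$ are units for all $g$.

Let $m_1$ and $m_2$ be the minima of $v(g_{12})$ and $v(g_{21})$. They are finite, by compactness and irreducibility. The conditions $v(g_{12})>m_1$ and $v(g_{21})>m_2$ define two proper subgroups of $G$. Hence some $g$ attains both minima, and $m_1+m_2>0$. After rescaling one basis vector, $\rho_f$ is integral and upper triangular modulo $\lambda^{m_1+m_2}$. So $m_1+m_2\leq r(f)$.
\end{proof}

We now fix $a=a_\gamma$. If $\rho_f\bmod\lambda$ is absolutely irreducible, we take $\gamma$ from Lemma \ref{LemInvolution}. Then $a(f)$ is a unit, and at each level Corollary \ref{CorTorsion} applies with some $i$. Otherwise we take $\gamma$ from Lemma \ref{LemLoss}, and the corollary applies at all levels with $i=11$.

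Let $\mathcal H$ be the polynomial ring over $\ZZ_\ell$ on the diamond operators and on the $T_n$ for primes $n\nmid D$. Primes dividing $\ell M$ are included. For $T\in\mathcal H$ let $T(f)$ be its eigenvalue on $f$.

\begin{proposition}\label{PropRelation}
If $T\in\mathcal H$ acts as zero in the Hecke algebra of $S_k(\Gamma)$, then $a(f)^{(i+2)s+4}\,T(f)\in\lambda^m\cO$ for some $i$. In the second case above we may take $i=11$.
\end{proposition}

We prove this separately for the two kinds of level.

\subsection{$k=2$ and $\Gamma=\Gamma_0(M)$}

The $f$--eigenspace of $L(D)\otimes B$ is $\rho_f$. Scale the given stable lattice so that it lies in $L(D)\otimes\cO$ and contains a primitive vector $x_0$. The image $x$ of $\lambda^{-m}x_0$ in $J(D)[\ell^\infty]\otimes\cO$ has annihilator $\lambda^m\cO$ and is unramified at $D$. The operators $a$ and $T$ act on it by $a(f)$ and $T(f)$.

By Corollary \ref{CorTorsion}, $a^{(i+1)s}x$ lies in the image of $\Delta^*$. The map $\Delta^*$ commutes with $\mathcal H$, so $T$ kills this image. Hence $a(f)^{(i+1)s}T(f)\in\lambda^m\cO$.\qed

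\subsection{$k\geq2$ and $\Gamma=\Gamma_1(M)$}

For $d\in\{1,D\}$ let $Y(d)$ be the open modular curve of $\Gamma\cap\Gamma_0(d)$ over $\overline\QQ$, taken as a stack if $M\leq4$. Let $\cV=\operatorname{Sym}^{k-2}\cO^2$, and use the same letter for the associated local system. Put $H(d)=H^1(Y(d),\cV\otimes B/\cO)$. Since $\max(M,\ell)\geq5$, we have $H^2(Y(d),\cV)=0$. So $H(d)$ is the quotient of $H^1(Y(d),\cV\otimes B)$ by a lattice.

The $f$--eigenspace in $H^1(Y(D),\cV\otimes B)$ is a twist of $\rho_f$ by a character unramified at $D$. As in the previous case we obtain $x\in H(D)$, unramified at $D$ and with annihilator $\lambda^m\cO$, on which $a$ and $T$ act by $a(f)$ and $T(f)$.

Let $G^0\subset G$ be the subgroup fixing all roots of unity of order prime to $D$. It contains $\gamma$ and all inertia groups at primes of $D$. Let $\mathbf H(d)\subset\mathbf H^\circ(d)$ be the direct limits of $H^1(\,\cdot\,,B/\cO)$ over the complete and the open modular curves of the groups $\Gamma(n)\cap\Gamma_0(d)$, with $n$ prime to $D$. The cusps are defined over cyclotomic fields, so $a\mathbf H^\circ(d)\subset\mathbf H(d)$.

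The conjugate of $\Gamma_1(n^2)$ by $\operatorname{diag}(n,1)$ lies between $\Gamma(n^2)$ and $\Gamma(n)$. Hence $\mathbf H(d)$ is also a direct limit of groups $J(d)[\ell^\infty]\otimes\cO$ of level $\Gamma_1(n^2)$, compatibly with $G^0$ and $\Delta^*$. Therefore Corollary \ref{CorTorsion} applies to each element of $\mathbf H(D)$. Also, by Proposition \ref{PropIhara}, $a^s$ kills the kernel of $\Delta^*:\mathbf H(1)^{2^s}\to\mathbf H(D)$.

Let $\widehat\Gamma$ be the closure of $\Gamma$ in $\prod_{r\nmid D}\mathrm{SL}_2(\ZZ_r)$. The Hochschild--Serre spectral sequence gives an exact sequence of $G^0$--modules
$$0\to H^1(\widehat\Gamma,\cV\otimes B/\cO)\to H(d)\xrightarrow{\ \mathrm{res}\ }\bigl(\mathbf H^\circ(d)\otimes\cV\bigr)^{\widehat\Gamma}\to H^2(\widehat\Gamma,\cV\otimes B/\cO).$$
The group $G^0$ acts trivially on the outer terms, so $a$ kills them.

Now $a\operatorname{res}x$ lies in $\mathbf H(D)\otimes\cV$ and is unramified at $D$. Hence
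$$a^{(i+1)s+1}\operatorname{res}x=\Delta^*y,\qquad y\in(\mathbf H(1)\otimes\cV)^{2^s}.$$
For $\eta\in\widehat\Gamma$ we have $(\eta-1)y\in\ker\Delta^*$, so $a^sy$ is $\widehat\Gamma$--invariant. Thus $a^{s+1}y=\operatorname{res}y'$ with $y'\in H(1)^{2^s}$. Then $a^{(i+2)s+2}x-\Delta^*y'$ has restriction zero, and so
$$a^{(i+2)s+3}x=\Delta^*(ay').$$

On the quotient of $H^1(Y(1),\cV\otimes B)$ by its parabolic part, $G$ acts through an abelian group. The operator $T$ kills the parabolic part. So $Ta$ kills $H(1)$, and we get $Ta^{(i+2)s+4}x=0$.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $\mathbb H$ be the full Hecke algebra of $S_k(\Gamma)$, tensored with $\ZZ_\ell$. For $p\mid D$, the operator $T_p$ is the trace of Frobenius at $p$. By Chebotarev's theorem it is a limit of operators $T_n$ with $n\nmid\ell DM$ prime. Hence $\mathcal H\to\mathbb H$ is surjective.

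If $T$ lies in the kernel, Proposition \ref{PropRelation} gives $T(f)\in\lambda^{m'}\cO$. In the absolutely irreducible case this is because $a(f)$ is a unit. In the other case it follows from Lemma \ref{LemLoss} and the inequality $13s+4\leq17s$.

So $T\mapsto T(f)$ defines a homomorphism $\theta:\mathbb H\to\cO/\lambda^{m'}$. To compute $\theta(T_p)$, let Frobenius elements at the primes $n$ tend to a Frobenius element at $p$ and use continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorElliptic}]
Let $f$ be the newform of $E$, and let $\ell^m$ exactly divide $n$. By the theory of the Tate curve, $E[\ell^m]$ is unramified at $D$. Some curve isogenous to $E$ has a rational cyclic isogeny of degree $\ell^{r(f)}$. So $\ell^{r(f)}\leq163$, by the theorems of Mazur \cite{Ma} and Kenku \cite{Ke}.

Apply Theorem \ref{ThmMain} for each $\ell\mid n$, and combine the resulting homomorphisms by the Chinese remainder theorem. This proves the corollary with $\kappa=(4\operatorname{lcm}(1,\dots,163))^{17}$.
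\end{proof}

\section{Examples}

\subsection{An irreducible case with $\ell=2$}

The curve
$$E:y^2+y=x^3-x^2-19x+39$$
has conductor $129$ and discriminant $-3^4\cdot43$. Its $2$--division polynomial $4x^3-4x^2-76x+157$ is irreducible over $\QQ_2$, and the discriminant is not a square. So the $2$--division field has Galois group $S_3$. Theorem \ref{ThmMain} gives an eigenform modulo $4$ of level $43$. Counting points gives $a_2(E)=0$ and $a_5(E)=a_7(E)=-2$, so this eigenform begins $q+2q^4+2q^5+2q^7$.

The newforms of level $43$ are $f_1$ and $f_2\pm\sqrt2f_3$, where
\begin{align*}
f_1&=q-2q^2-2q^3+2q^4-4q^5+4q^6+O(q^8),\\
f_2&=q+2q^5-2q^6-2q^7+O(q^8),\\
f_3&=q^2-q^3-q^5+q^7+O(q^8).
\end{align*}
The eigenform is $f_1+2f_3\bmod 4$. Its second coefficient shows that it is not the reduction of any of the three newforms.

\subsection{Reducible cases}

The table lists three curves from \cite{Cr}. In each case $E[n]$ is unramified at $p$, but $S_2(\Gamma_0(M))=0$.
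$$\begin{array}{l|c|c|c|c}
E&\Delta_E&p&M&n\\\hline
y^2+y=x^3-x^2-10x-20&-11^5&11&1&5\\
y^2+xy+y=x^3-x^2-3x+3&-2^7\cdot13&2&13&7\\
y^2+xy+y=x^3+x^2-110x-880&-3^{16}\cdot5&3&5&16
\end{array}$$
So one cannot take $m'=m$ in general in Theorem \ref{ThmMain}, and any valid constant $\kappa$ in Corollary \ref{CorElliptic} is divisible by $560$.

\begin{thebibliography}{99}

\bibitem{BC} J.-F. Boutot and H. Carayol, Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld, \emph{Ast\'erisque} 196--197 (1991).

\bibitem{Bu} K. Buzzard, On level-lowering for mod 2 representations, \emph{Math. Res. Lett.} 7 (2000).

\bibitem{CP} M. Camporino and A. Pacetti, Congruences between modular forms modulo prime powers, \emph{Rev. Mat. Iberoam.} 34 (2018).

\bibitem{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

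\bibitem{DY} S. R. Dahmen and S. Yazdani, Level lowering modulo prime powers and twisted Fermat equations, arXiv:1009.0284.

\bibitem{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. 349, 1973.

\bibitem{DT} L. Dieulefait and X. Taix\'es i Ventosa, Congruences between modular forms and lowering the level mod $\ell^n$, \emph{J. Th\'eor. Nombres Bordeaux} 21 (2009).

\bibitem{DoTh} A. Dotto and J. A. Thorne, On the modularity of residually reducible Galois representations of rank 2, arXiv:2610.41764.

\bibitem{Du} N. Dummigan, Level-lowering for higher congruences of modular forms, preprint.

\bibitem{SGA} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, 1972.

\bibitem{He} D. Helm, On maps between modular Jacobians and Jacobians of Shimura curves, arXiv:math/0401265.

\bibitem{Ke} M. A. Kenku, On the number of $\QQ$-isomorphism classes of elliptic curves in each $\QQ$-isogeny class, \emph{J. Number Theory} 15 (1982).

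\bibitem{Ma} B. Mazur, Rational isogenies of prime degree, \emph{Invent. Math.} 44 (1978).

\bibitem{Ra} A. Rajaei, On the levels of mod $\ell$ Hilbert modular forms, \emph{J. reine angew. Math.} 537 (2001).

\bibitem{R84} K. A. Ribet, Congruence relations between modular forms, \emph{Proc. ICM (Warsaw, 1983)}.

\bibitem{R90} K. A. Ribet, On modular representations of $\Gal(\overline\QQ/\QQ)$ arising from modular forms, \emph{Invent. Math.} 100 (1990).

\bibitem{R94} K. A. Ribet, Report on mod $\ell$ representations of $\Gal(\overline\QQ/\QQ)$, in \emph{Motives}, Proc. Sympos. Pure Math. 55, 1994.

\bibitem{R99} K. A. Ribet, Torsion points on $J_0(N)$ and Galois representations, Lecture Notes in Math. 1716, 1999.

\bibitem{RT} K. A. Ribet and S. Takahashi, Parametrizations of elliptic curves by Shimura curves and by classical modular curves, \emph{Proc. Natl. Acad. Sci. USA} 94 (1997).

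\bibitem{St} W. Stein, problem list of the 2006 MSRI workshop on computing with modular forms, \texttt{williamstein.org/msri06/problems}.

\bibitem{TW} P. Tsaknias and G. Wiese, Topics on modular Galois representations modulo prime powers, arXiv:1612.05017.

\end{thebibliography}

\end{document}
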